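\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the codegree threshold for $C_6^3$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loose triangle $C_6^3$ is the $3$-uniform hypergraph with edges $123$, $345$ and $561$. Gao and Han, and independently Czygrinow, proved that if $n$ is a large multiple of $6$, then minimum codegree $n/3$ forces a $C_6^3$-factor in a $3$-uniform hypergraph on $n$ vertices. We give a short proof of this sharp result, valid for $n\ge 10^{12}$. It uses no regularity, lattices or random choices, and the only result it quotes is Hall's marriage theorem.
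\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be graphs or hypergraphs. A \emph{$G$-tiling} of $H$ is a family of vertex-disjoint copies of $G$ in $H$, and it is a \emph{$G$-factor} if it covers every vertex. For graphs, the minimum degree that forces a $G$-factor was found by Corr\'adi and Hajnal \cite{CoHa} when $G$ is a triangle and by Hajnal and Szemer\'edi \cite{HaSz} when $G$ is any clique. K\"uhn and Osthus \cite{KuOs09} found it for every $G$ to within an additive constant.

We consider $3$-uniform hypergraphs, or \emph{$3$-graphs}. For distinct vertices $a,b$ of a $3$-graph $H$, let $N(ab)$ be the set of vertices $v$ such that $abv$ is an edge. The \emph{minimum codegree} $\delta_2(H)$ is the least size of such a set. For even $s\ge6$, the \emph{loose cycle} $C_s^3$ is obtained from the graph cycle of length $s/2$ by adding a different new vertex to each edge.

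The problem of finding the codegree that forces a $C_s^3$-factor is due to R\"odl and Ruci\'nski \cite[Problem 3.15]{RR}. Mycroft \cite{My} gave the asymptotic answer. The exact answer for large $n$ was obtained by Gao and Han \cite{GH} for $s=6$, and independently by Czygrinow \cite{Czy} for all even $s\ge 6$. Gao, Han and Zhao \cite{GHZ} treated higher uniformities, and Cheng, Rao, Wang and Zhao \cite{CRWZ} proved an asymptotic result for cycles of mixed lengths. This note gives a simple proof of the theorem of Gao and Han, with an explicit bound on $n$.

\begin{theorem}[Main result]\label{main}
Let $n\ge 10^{12}$ be a multiple of $6$. Every $n$-vertex $3$-graph $H$ with $\delta_2(H)\ge n/3$ has a $C_6^3$-factor.
\end{theorem}

A standard example (see \cite{GH}) shows that $n/3$ cannot be lowered. Take as edges all triples that meet a fixed set of $n/3-1$ vertices. The minimum codegree is $n/3-1$, and there is no factor because every copy of $C_6^3$ uses at least two vertices of the fixed set.

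Mycroft's proof rests on the hypergraph blow-up lemma. Gao and Han use lattice-based absorption, the weak regularity lemma, and, in the extremal case, a theorem of K\"uhn and Osthus \cite{KuOs06} on random perfect matchings in super-regular pairs. We keep their division into absorption, almost perfect tiling and an extremal case, but replace each part by a short direct argument.
\begin{itemize}
\item Any two vertices can be exchanged by means of five greedily chosen vertices. This removes the need for lattices and for any parity analysis.
\item A weighted exchange argument in $H$ itself replaces regularity. When it fails to tile almost everything, it produces a large set spanning \emph{no} edge, rather than few edges.
\item Given such a set, the extremal case needs only greedy choices and one application of Hall's theorem.
\end{itemize}

Several of the underlying ideas come from earlier work. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}, who also used absorbers of logarithmic size \cite{RRS09}. Exchanging two vertices through a common set is the reachability of Lo and Markstr\"om \cite{LM}, and absorbers with a choice of which vertices to release appear in the work of Montgomery \cite{Mo}. Our exchange argument is a weighted version of Han's argument for matchings \cite[Lemma 1.7]{Han}, which Gao and Han apply to a cluster hypergraph. In the extremal case we use the same two shapes of tile as \cite[Section 5]{GH}, whose last step follows Czygrinow and Molla \cite{CzMo} and also ends with Hall's theorem.

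\section{Proof of Theorem~\ref{main}}

A set of vertices is \emph{independent} if it contains no edge. We call an $n$-vertex $3$-graph \emph{extremal} if it has an independent set of size at least $0.64n$. Theorem~\ref{main} is the combination of the next two statements.

\begin{theorem}[Nonextremal case]\label{nonex}
Let $n\ge10^{12}$ be a multiple of $6$, and let $H$ be an $n$-vertex $3$-graph with $\delta_2(H)\ge n/3$ that is not extremal. Then $H$ has a $C_6^3$-factor.
\end{theorem}

\begin{theorem}[Extremal case]\label{ex}
Let $n$ be a positive multiple of $6$, and let $H$ be an extremal $n$-vertex $3$-graph with $\delta_2(H)\ge n/3$. Then $H$ has a $C_6^3$-factor.
\end{theorem}

Our absorbers are small sets that behave like a single vertex forming an edge with every pair. Call $J\subseteq V(H)$ a \emph{joker} of $H$ if for every pair $ab$ of vertices of $H$ there is a vertex $r\in J\cap N(ab)$ such that $H[J\setminus\{r\}]$ has a $C_6^3$-factor.

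\begin{lemma}[Absorbing]\label{absorb}
Every $3$-graph $H$ on $n\ge1000$ vertices with $\delta_2(H)\ge0.3n$ has a joker of size at most $36\ln n$.
\end{lemma}

\begin{lemma}[Almost perfect tiling]\label{tiling}
Let $H$ be an $n$-vertex $3$-graph with $\delta_2(H)\ge0.333n$. Then $H$ has a $C_6^3$-tiling that misses at most $70000$ vertices, or an independent set of size at least $0.65n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{nonex}]
Put $K=72000$. Since $n\ge10^{12}$, we have $36K\ln n\le n/3000$. Deleting at most $n/3000$ vertices from $H$ leaves minimum codegree at least $0.333n$. So we can apply Lemma~\ref{absorb} $K$ times, each time finding a joker of the current $3$-graph and deleting it. Let $H'$ be what remains. It has at least $0.999n$ vertices, and $0.65\cdot0.999>0.64$. As $H$ is not extremal, Lemma~\ref{tiling} gives a tiling of $H'$ that misses at most $K$ vertices.

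The size of a joker is $1$ modulo $6$, and $6$ divides both $n$ and $K$. Hence the number of missed vertices is a multiple of $6$. By discarding tiles we make it exactly $K$. Split the missed vertices into $K/3$ triples. These triples contain $K$ pairs in all, and we assign a different joker to each pair. From the joker assigned to a pair $ab$, take a vertex $r_{ab}\in N(ab)$ such that the rest of that joker has a $C_6^3$-factor. Each triple $abc$ now lies in the copy of $C_6^3$ with edges $abr_{ab}$, $bcr_{bc}$, $car_{ca}$. These copies, the factors inside the jokers and the tiling of $H'$ form a $C_6^3$-factor of $H$.
\end{proof}

Lemma~\ref{absorb}, Lemma~\ref{tiling} and Theorem~\ref{ex} are proved in Sections 3, 4 and 5, which can be read independently. Section 6 contains two remarks.

\medskip
\noindent\textbf{Notations.}
From now on $V=V(H)$, and a \emph{triangle} is a copy of $C_6^3$. A vertex $v$ and a pair $p$ are \emph{adjacent}, and $v$ is a \emph{neighbor} of $p$, if $v\in N(p)$.

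\section{Proof of the Absorbing Lemma}

We take a small set that meets every $N(p)$ and link its vertices into a chain. The links come from the following observation.

\begin{proposition}\label{link}
Let $F\subseteq V$ satisfy $|F|+5\le\delta_2(H)$, and let $x,y\in F$ be distinct. Then there is a $5$-set $S\subseteq V\setminus F$ such that each of $S\cup\{x\}$ and $S\cup\{y\}$ spans a triangle.
\end{proposition}

\begin{proof}
Choose, in this order, distinct vertices
\[
a\in V,\qquad b\in N(ax),\qquad c\in N(ay),\qquad d\in N(bc),\qquad e\in N(ad),
\]
all outside $F$. This is possible because at most $|F|+4$ vertices are forbidden at each step. The edges $axb$, $bcd$, $dea$ form a triangle, and so do the edges $ayc$, $cbd$, $dea$. Take $S=\{a,b,c,d,e\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
By averaging, for any family of pairs some vertex is adjacent to at least a $0.3$ fraction of them. Starting from the family of all pairs, repeatedly select such a vertex and delete the pairs adjacent to it. Since $\binom n2\,0.7^{\lfloor6\ln n\rfloor}<1$, no pair is left after at most $6\ln n$ steps. We obtain a set $R=\{r_0,\dots,r_m\}$ of size at most $6\ln n$ that meets every $N(p)$.

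We have $|R|+5m\le36\ln n\le0.3n$. So $m$ applications of Proposition~\ref{link} give pairwise disjoint $5$-sets $S_1,\dots,S_m\subseteq V\setminus R$ such that $S_i\cup\{r_{i-1}\}$ and $S_i\cup\{r_i\}$ both span triangles. Let $J=R\cup S_1\cup\dots\cup S_m$, so that $|J|\le36\ln n$. For each $0\le j\le m$, the triangles on
\[
S_i\cup\{r_{i-1}\}\quad(1\le i\le j)\qquad\text{and}\qquad S_i\cup\{r_i\}\quad(j<i\le m)
\]
partition $J\setminus\{r_j\}$. Every $N(p)$ contains some $r_j$, so $J$ is a joker.
\end{proof}

\section{Almost perfect $C_6^3$-tiling}

A \emph{cherry} consists of two edges $vab$ and $vcd$ with exactly one common vertex. We call $ac$ a \emph{closing pair} of this cherry, because any neighbor of $ac$ outside the cherry extends it to a triangle.

\begin{proof}[Proof of Lemma~\ref{tiling}]
Give weight $2$ to a triangle, weight $1$ to a cherry and weight $0$ to a single vertex. Partition $V$ into \emph{pieces} of these three kinds so that the total weight is as large as possible. Put $k=10^4$. We assume that more than $7k$ vertices lie outside the triangles of the partition, and find the required independent set.

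There are at least $k$ cherries or at least $2k$ singletons among the pieces. If there are $k$ cherries, let $p_1,\dots,p_k$ be closing pairs of $k$ different cherries. Otherwise let $p_1,\dots,p_k$ be disjoint pairs of singletons. In either case each piece meets at most one of these pairs. Call a vertex \emph{heavy} if it is adjacent to at least $30$ of $p_1,\dots,p_k$. If $h$ is the number of heavy vertices, then $0.333nk\le\sum_i|N(p_i)|\le hk+30n$, so
\begin{equation}\label{heavy}
h\ge0.33n.
\end{equation}

Each heavy vertex is worth one unit of weight, in the following sense.

\begin{claim}\label{exchange}
Break up at most six pieces into singletons, and choose $\ell\le12$ heavy vertices from these pieces. Then the weight of the resulting partition can be raised by $\ell$ without using any other vertex of the broken pieces.
\end{claim}

\begin{proof}
Treat the chosen vertices one at a time, using at most two of the pairs $p_i$ for each. When we reach a vertex $v$, at most $6+2\cdot11=28$ of the pairs meet a broken piece or have been used. So $v$ is adjacent to two of the other pairs. If these are closing pairs, add $v$ to one of the two cherries to make a triangle. If they are pairs of singletons, they form a cherry with $v$. Either way the weight rises by $1$.
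\end{proof}

It follows that a piece of weight $w$ has at most $w$ heavy vertices. Otherwise we could break it up, losing $w$, and gain $w+1$ by Claim~\ref{exchange}.

Call a triangle of the partition \emph{full} if it has two heavy vertices. Let $f$ be the number of full triangles, let $W$ be the set of their $6f$ vertices, and let $Y\subseteq W$ be the set of their $4f$ vertices that are not heavy. In every other piece at most a fifth of the vertices are heavy, so $h\le2f+(n-6f)/5$. With \eqref{heavy}, this gives
\begin{equation}\label{sizes}
|Y|=4f\ge5h-n\ge0.65n\qquad\text{and}\qquad|W|=6f\ge0.975n.
\end{equation}
To show that $Y$ is independent, we use maximality once more.

\begin{claim}\label{cover}
Every cherry in $H[W]$ has a heavy vertex, and every triangle in $H[W]$ has at least two.
\end{claim}

\begin{proof}
Let $C$ be a cherry or triangle in $H[W]$, of weight $w$ and with $g$ heavy vertices. It meets $j\le6$ pieces, all of them full triangles. Break these up, apply Claim~\ref{exchange} to their $2j-g$ heavy vertices outside $C$, and make $C$ a piece. The total weight changes by $-2j+(2j-g)+w$, so $g\ge w$.
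\end{proof}

Suppose that $Y$ contains an edge $abz$, and take two further vertices $c,d\in Y$. By Claim~\ref{cover} there is no cherry in $H[Y]$. Hence $N(ac)\cap Y\subseteq\{b,z\}$ and $N(bd)\cap Y\subseteq\{a,z\}$. By \eqref{sizes}, the number of common neighbors of $ac$ and $bd$ in $V\setminus Y$ is at least
\[
2(0.333n-2)-0.35n=0.316n-4>0.025n\ge|V\setminus W|.
\]
So one of them, say $x$, lies in $W\setminus Y$. Then $abz$, $acx$, $bdx$ form a triangle in $H[W]$ whose only heavy vertex is $x$, contradicting Claim~\ref{cover}. Thus $Y$ is independent.
\end{proof}

\section{The Extremal Case}

We use Hall's theorem in its usual form. A bipartite graph with two classes of equal size has a perfect matching if every subset $S$ of the first class has at least $|S|$ neighbors in the second.

\begin{proof}[Proof of Theorem~\ref{ex}]
Write $n=6t$, so that $\delta_2(H)\ge2t$. Let $Y$ be an independent set of size at least $0.64n$, and let $X=V\setminus Y$. All neighbors of a pair in $Y$ lie in $X$. Hence $|X|=2t+q$ and $|Y|=4t-q$ for an integer $q$ with $0\le q\le0.16t$. In particular $t\ge6q$, and
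\begin{equation}\label{miss}
|X\setminus N(p)|\le q\quad\text{for every pair }p\subseteq Y.
\end{equation}
We first single out $q$ vertices of $X$ that might obstruct Hall's condition. We cover them by a tiling $\mathcal Q$, and then cover everything else by a tiling $\mathcal S$. Fix a family $P$ of $2q$ disjoint pairs in $Y$.

\begin{claim}\label{hall}
There is a set $Z\subseteq X$ of size $q$ such that, for every $S\subseteq X\setminus Z$ with $|S|\le q$, at least $|S|$ pairs of $P$ have a neighbor in $S$.
\end{claim}

\begin{proof}
By \eqref{miss} there are at most $2q^2$ non-adjacencies between $X$ and $P$. So at most $2q$ vertices of $X$ are adjacent to fewer than $q$ pairs of $P$. Let $B\subseteq X$ be a set of size exactly $2q$ that contains all such vertices. By \eqref{miss} each pair of $P$ has at least $q$ neighbors in $B$, so we can greedily match $q$ of the pairs to distinct neighbors in $B$. Let $Z$ consist of the $q$ unmatched vertices of $B$.

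If $S\subseteq B\setminus Z$, the matching supplies $|S|$ pairs. Otherwise $S$ contains a vertex outside $B$, and this vertex alone is adjacent to at least $q\ge|S|$ pairs.
\end{proof}

\noindent\textbf{The tiling $\mathcal Q$.}
We cover $Z$ by $q$ disjoint triangles that avoid the pairs of $P$, each with three vertices in $X$ and three in $Y$. There is nothing to do if $q=0$. Otherwise we treat the vertices $z\in Z$ in turn, choosing five further vertices for each. Call a vertex \emph{free} if it is not in $Z$, not in a pair of $P$, and not currently chosen. At most $q+4q+5q=10q$ vertices fail to be free at any time. So every pair has at least $2t-10q>q$ free neighbors, and $Y$ has at least $4t-11q>3$ free vertices.

Given $z$, choose distinct free vertices $a,b,c\in Y$. By \eqref{miss} we can choose a free vertex $w\in N(za)$ outside $X\setminus N(bc)$. If $w\in X$, then $wbc$ is an edge. If $w\in Y$, replace $c$ by a free neighbor of $wb$; this new vertex $c$ lies in $X$, and again $wbc$ is an edge. Finally choose a free vertex $x\in N(ab)\subseteq X$. The edges $zaw$, $wbc$, $abx$ form a triangle. Its vertices in $X$ are $z$, $x$ and exactly one of $w$ and $c$, as required.

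\medskip
\noindent\textbf{The tiling $\mathcal S$.}
Put $m=t-q$, and note that $m\ge2q$. The tiling $\mathcal Q$ leaves uncovered a set $X'\subseteq X\setminus Z$ of size $2m$ and a set $Y'\subseteq Y$ of size $4m$. Split $Y'$ into quadruples $\{a_i,b_i,c_i,d_i\}$, $1\le i\le m$, so that every pair of $P$ is one of the pairs $a_ib_i$. By \eqref{miss}, each set $X'\cap N(a_ic_i)\cap N(b_id_i)$ has at least $2m-2q\ge m$ elements. So we can greedily choose distinct vertices $x_1,\dots,x_m$, with $x_i$ in the $i$th of these sets.

Let $X''=X'\setminus\{x_1,\dots,x_m\}$. We check Hall's condition for adjacency between the $m$ vertices of $X''$ and the $m$ pairs $a_ib_i$. Let $S\subseteq X''$. If $|S|\le q$, the condition holds by Claim~\ref{hall}. If $|S|>q$, then by \eqref{miss} all $m$ pairs have a neighbor in $S$. Hence we can write $X''=\{x_1',\dots,x_m'\}$ with $x_i'\in N(a_ib_i)$ for every $i$. The triangles with edges
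\[
a_ic_ix_i,\qquad b_id_ix_i,\qquad a_ib_ix_i'\qquad(1\le i\le m)
\]
form a tiling $\mathcal S$ with vertex set $X'\cup Y'$, and $\mathcal Q\cup\mathcal S$ is a $C_6^3$-factor of $H$.
\end{proof}

\section{Concluding Remarks}

Gao and Han \cite[Section 3.1]{GH} ask whether $V(H)$ is closed, that is, whether every two vertices are reachable, when $\delta_2(H)\ge(1/3-\gamma)n$ for a small $\gamma>0$. It is, and any linear codegree suffices. Indeed, suppose $\delta_2(H)\ge7$ and take $F=\{x,y\}$ in the proof of Proposition~\ref{link}. Each step has at least $\delta_2(H)-6$ choices, so at least $(\delta_2(H)-6)^5/5!$ sets of size five span a triangle both with $x$ and with $y$. Our description of Czygrinow's paper \cite{Czy} relies on the accounts in \cite{CRWZ,GHZ}. We have not compared its proof with ours, and claim no priority over it for this observation.

The bound $10^{12}$ has not been optimized. It is needed only to make room for the jokers in Section 2. Our argument does not decide whether Theorem~\ref{main} holds for every positive multiple of $6$, although Theorem~\ref{ex} does hold in that range.

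\end{document}
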